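\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\sZ}{{}^*\Z}
\newcommand{\sR}{{}^*\R}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\eps}{\varepsilon}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\DeclareMathOperator{\st}{st}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\begin{document}
\title[Integer parts of algebraic functions]{Integer parts of algebraic functions and Diophantine correct models of open induction}
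\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the distribution of all sequences built from $n$ by real algebraic functions over $\Q$ and the integer part, nested to any depth. Every set defined by an inequality between such sequences has a natural density, and the density is computable. The fractional parts are uniformly distributed exactly when an associated ring of Puiseux series is discretely ordered. As a consequence, open induction has a computable nonstandard model which satisfies every true universal sentence of arithmetic.
\end{abstract}

\maketitle
\vspace{4ex}

By Tennenbaum's theorem, no nonstandard model of Peano arithmetic is computable, and Wilmers \cite{Wm} proved the same for bounded existential induction. Open induction behaves differently. Shepherdson \cite{Sh} showed that its models are the nonnegative parts of integer parts of real closed fields, and he built a computable nonstandard one out of Puiseux series. In his model, however, $\sqrt2$ is rational. Berarducci and Otero \cite{BO} removed this particular defect by constructing a computable normal model. It is natural to ask whether all such defects can be removed at once: can a computable nonstandard model of open induction be \emph{Diophantine correct}, i.e.\ satisfy all true universal sentences? As far as we know, this has remained open; see \cite{BO} and \cite{Ra}.

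An ordered ring is Diophantine correct just if it embeds into an elementary extension $\sZ$ of $\Z$. So the task is to describe sufficiently rich subrings of $\sZ$ explicitly. Glivick\'y and \v Saroch \cite{GS} did this for the smallest subring which contains a given nonstandard $a$ and is closed under division with remainder. It is a quasi-Euclidean subring $R_\tau$ of $\Q[x]$, determined by the residues $\tau\in\widehat\Z$ of $a$. To get open induction, one has to close under the integer parts of all algebraic functions. This requires understanding the joint behaviour of sequences such as
$$\bigl\lfloor\fl{n^{3/2}}^{5/3}\bigr\rfloor,\qquad \biggl\lfloor\frac{n}{\{n\sqrt2\}}\biggr\rfloor,\qquad \Bigl\lfloor n\bigl\{n\{n\sqrt2\}^{1/2}\bigr\}^{1/2}\Bigr\rfloor .$$
Raffer \cite{Ra} related Diophantine correctness of rings of Puiseux polynomials to a value-distribution problem of this kind, and settled a class of cases by means of generalized polynomials.

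Several parts of the distribution problem are well understood. A single algebraic function of $n$ is covered by Boshernitzan's extension \cite{Bo} of Weyl's theorem. Expressions which use only addition, multiplication and the integer part were treated by Bergelson and Leibman \cite{BL}, and the work of Frantzikinakis \cite{Fr} and Richter \cite{Ri} on nilmanifolds admits fractional powers of $n$ as well. The difficulty comes from a nonpolynomial function of a fractional part, multiplied by a power of $n$. Berend, Boshernitzan and Kolesnik \cite{BK,BBK} studied one such layer, in sequences of the form $P(n)f(Q(n))$ with $f$ periodic.

In this paper, we allow arbitrary nesting. We prove that, for every expression $f$ formed from $n$ by semialgebraic functions over $\Q$ and the integer part, the set $\{n\mid f(n)>0\}$ has a natural density, computable from $f$ (Theorem~\ref{thm:density}). The only obstruction to uniform distribution of the fractional parts is that there is no integer between $0$ and $1$ (Theorem~\ref{thm:weyl}). We then obtain an explicit family of models of open induction, all of which embed into $\sZ$. Some of them are computable, which answers the question above (Theorem~\ref{thm:model}).

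The rings are built by the method of Wilkie \cite{Wi}, with transcendental real parameters as in \cite{BO}; what is new is that the integers realize them. Our main analytic tool is the equidistribution theorem of Green and Tao \cite{GT}. We combine it with the idea, found in \cite{BK,BBK}, of examining high derivatives along progressions on which an inner fractional part moves slowly.

\section{Preliminaries}

Throughout, a \emph{semialgebraic function} is a total function $\R^k\to\R$ definable without parameters in the ordered field $\R$. It can be evaluated in any real closed field. We write $\|x\|$ for the distance from $x$ to the nearest integer, $[L]$ for $\{0,\dots,L-1\}$, and $\widehat\Z$ for the product of the rings of $p$-adic integers.

\subsection{Terms and chains}

A \emph{term} is an expression built from the variable $n$ by semialgebraic functions and $\fl{\ }$. There are countably many terms. A \emph{chain} is a finite or infinite sequence of terms
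$$z_0=n,\qquad z_i=\fl{f_i(z_0,\dots,z_{i-1})}\quad(i\geq1)$$
with $f_i$ semialgebraic. Every term is a semialgebraic function of the members of a finite chain.

Let $w^\circ\in\R^k$ have algebraically independent coordinates. A semialgebraic function which vanishes at $w^\circ$ vanishes in a neighbourhood of it. By Puiseux's theorem with parameters \cite{Pa}, a semialgebraic function $f(t,w)$ is, for large $t$ and $w$ near $w^\circ$, either zero or of the form
\begin{equation}\label{eq:puiseux}
f(t,w)=t^{c_0}B(t^{-1/m},w)=\sum_{c\leq c_0}f_c(w)t^c .
\end{equation}
Here the exponents lie in $\frac1m\Z$, the functions $B$ and $f_c$ are semialgebraic and analytic near $(0,w^\circ)$ and $w^\circ$ respectively, and $B(0,w^\circ)\neq0$.

\subsection{Nonstandard conventions and generic tuples}

We work in an $\aleph_1$-saturated nonstandard universe. The ring of finite hyperreals is denoted by $\cO$, and the standard part by $\st$. Polynomials may have nonstandard coefficients, but their degree and number of variables are always standard.

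Fix an infinite $N\in{}^*\N$. A number is \emph{small} if its absolute value is at most $N^\theta$ for every standard $\theta>0$, and \emph{negligible} if it is at most $N^{-\theta}$ for some standard $\theta>0$. The small numbers form a valuation ring, and the negligible ones its maximal ideal. The letter $a$ will usually denote a uniformly random element of $[N]$. Probabilities and the words `almost all' refer to the Loeb measure. Almost surely, $a/N$ is not infinitesimal.

Recall the Remez inequality: if a polynomial of degree at most $d$ has a coefficient of absolute value at least $1$, then the part of a fixed cube where its absolute value is at most $\eta$ has volume $O(\eta^{1/d})$. By this and the Borel--Cantelli lemma, we can fix standard reals $\xi=(\xi_1,\xi_2,\dots)$ such that $|P(\xi)|\geq(2M)^{-C}$ for every nonzero integer polynomial $P$ of height $M$, where $C$ depends only on the degree and the variables of $P$.

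A finite tuple $\kappa$ of elements of $\cO$ is \emph{generic} if the numbers $\st\kappa,\xi$ are algebraically independent, and $P(\kappa,\xi)$ is not negligible for any nonzero polynomial $P$ with small integer coefficients. The empty tuple is generic, and a negligible perturbation of a generic tuple is generic. Let $\F$ be the field of quotients of small integers.

\begin{lem}\label{lem:generic}
Let $\kappa$ be generic, and let $E$ be the real closure of $\Q(\kappa,\xi)$ in $\sR$. Then every nonzero element of $E\F$ is small and not negligible. Moreover, $E$ and $\F$ are linearly disjoint over $\Q$.
\end{lem}

\begin{proof}
By definition, $\kappa,\xi$ are algebraically independent over $\F$, and the valuation is trivial on $\F(\kappa,\xi)$. So it is trivial on the algebraic extension $E\F$. Since $\F\subseteq{}^*\Q$, the extension $\F/\Q$ is regular. Being free from $E$, it is linearly disjoint from $E$ by \cite[VIII, \S4]{La}.
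\end{proof}

In particular, a small integer solution of a homogeneous linear system over $E$ is an $\F$-linear combination of its rational solutions.

\subsection{Polynomial sequences on nilmanifolds}

Let $L$ be a positive integer which is not small. A polynomial $\sum c_iu^i$, in one or more variables, is \emph{major at scale $L$} if $L^{|i|}\|c_i\|$ is small for all $i\neq0$.

Let $U$ be a standard connected, simply connected nilpotent Lie group with a lattice $\Gamma$. Fix a rational basis of its Lie algebra; this gives a right-invariant Riemannian metric on $U$ and on its subgroups. We omit the stars on such groups. A subspace of the Lie algebra is \emph{admissible} if it is spanned by small integer vectors. Let $\fh$ be an admissible subalgebra and $H=\exp\fh$. A \emph{polynomial sequence} in $H$ is a map $h$ such that $\log h$ is a polynomial with coefficients in $\fh$. We call it \emph{irrational at scale $L$} if $\eta(\log h)$ is not major at scale $L$ for any linear form $\eta$, with small integer coefficients, which vanishes on $[\fh,\fh]$ but not on $\fh$.

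\begin{thm}[Green and Tao]\label{thm:GT}
Let $h$ be a polynomial sequence in $H$, in $k$ variables, which is irrational at scale $L$. Then there is a standard $\theta>0$ such that
$$\Bigl|\E_{u\in[L]^k}\Phi(h(u))-\int\Phi\Bigr|\leq N^{-\theta}\|\Phi\|_{\mathrm{Lip}}$$
for all internal Lipschitz functions $\Phi$ on $H/(H\cap\Gamma)$.
\end{thm}

Here $\E$ is the average, the integral is with respect to the Haar probability measure, and $\|\Phi\|_{\mathrm{Lip}}$ includes the supremum norm. This is \cite[Theorem~8.6]{GT} for boxes with equal sides (see the erratum), read in the nonstandard universe. Indeed, $H$ has a Mal'cev basis of small height by \cite[Proposition~A.10]{GT}. If the estimate fails for all standard $\theta$, it fails for an infinitesimal one, and the polynomial bounds in \cite{GT} then give a small $\eta$.

\section{The rings}

\subsection{Logical description}

For an infinite $a\in{}^*\N$, put
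$$M_a=\{\fl{f(a)}\mid f\text{ is a term}\}.$$
The values of all terms at $a$ form a real closed field, and $M_a$ is an integer part of it. By \cite{Sh}, the nonnegative part of $M_a$ is a model of open induction. It is Diophantine correct, since $M_a\subseteq\sZ$.

We sort the terms into levels. Let $\cK_{-1}$ consist of the rational constants, and let $\cZ_{-1}=\{n\}$. For $l\geq0$, let $\cZ_l$ be the least set containing $\cZ_{l-1}$ and closed under the operations
$$(y_1,\dots,y_k)\mapsto\fl{P(y_1,\dots,y_k)},$$
where $P$ is a polynomial with coefficients in $\cK_{l-1}$. Let $\cK_l$ consist of the semialgebraic functions of members of $\cZ_l$. Every term belongs to some $\cK_l$.

The values of $\cZ_l$ at $a$ form a ring $A_l$, and the values of $\cK_l$ form its real closure $K_l$. The ring $A_0=\Q[a]\cap\sZ$ is the one studied in \cite{GS}. Notice that $A_l+\cO$ is a $\Q$-vector space, and that
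\begin{equation}\label{eq:closed}
K_l[A_{l+1}]\subseteq A_{l+1}+\cO .
\end{equation}
We denote by $\cB_l$ the $\sigma$-algebra on $[N]$ generated by the signs of the terms in $\cK_l$.

\subsection{Algebraic description}

Let $\rho_1,\rho_2,\ldots\in(0,1)$ be algebraically independent reals. We work in the real closure of $\Q(t,\rho_1,\rho_2,\dots)$, where $t$ is positive and infinite. Its elements are germs at $t=+\infty$, and they have expansions \eqref{eq:puiseux}. In this subsection, $\cO$ stands for the bounded germs. Algorithms may query the signs of polynomials in the $\rho_i$. Part (1) of the following lemma is essentially due to Wilkie \cite{Wi}.

\begin{lem}\label{lem:algebra}
Let $x_0=t$ and $x_i=F_i-\rho_i$ for $1\leq i\leq k$, where $F_i$ is algebraic over $\Q(x_0,\dots,x_{i-1})$ and does not belong to $\Q[x_0,\dots,x_{i-1}]+\cO$. Then:
\begin{enumerate}
\item $P(x)$ is unbounded for each nonconstant $P\in\Q[X_0,\dots,X_k]$.
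\item Given $f=(f_1,\dots,f_s)$ algebraic over $\Q(x)$, one can compute a basis of the space of pairs $(\chi,P)\in\Q^s\times\Q[X_0,\dots,X_k]$ with $\chi\cdot f-P(x)\in\cO$.
\end{enumerate}
\end{lem}

\begin{proof}
We use induction on $k$. For $k=0$, both statements are read off the Puiseux expansions. Let $k>0$ and $P=\sum_jp_jX_k^j$. Then
\begin{equation}\label{eq:taylor}
P(x)=\sum_j(-\rho_k)^j\sum_{i\geq j}\tbinom ij p_i(x)F_k^{i-j}.
\end{equation}
By the independence of $\rho_k$, a polynomial in $\rho_k$ whose coefficients are algebraic over $\Q(x_0,\dots,x_{k-1})$ is bounded only if all these coefficients are.

(1) Suppose that $P(x)$ is bounded and $P$ has degree $e\geq1$ in $X_k$. Then $p_e$ is a nonzero rational number, and $ep_eF_k+p_{e-1}(x)$ is bounded. This contradicts the assumption on $F_k$.

(2) By (1), the space has dimension at most $s+1$. The finitely many coefficients of positive powers of $t$ in the $f_i$ are algebraic functions of $\rho_k$. From their minimal polynomials, compute an integer $e\geq0$ bounding their orders of growth at $\rho_k=\infty$. If $(\chi,P)$ is a solution, the corresponding coefficients of $\chi\cdot f$ are polynomials in $\rho_k$, necessarily of degree at most $e$. The vanishing of their $(e+1)$-st derivatives defines a computable subspace of $\Q^s$. On this subspace,
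$$\chi\cdot f\equiv\sum_{j\leq e}\phi_j(\chi)(-\rho_k)^j\pmod{\cO},$$
where $\phi_j(\chi)$ is linear in $\chi$ and does not involve $\rho_k$. Further, $\partial^{e+1}P/\partial X_k^{e+1}$ is bounded at $x$, so $P$ has degree at most $e+1$ in $X_k$ by (1). Now compare coefficients with \eqref{eq:taylor} for $j=e+1,e,\dots,0$. At each step, $p_j(x)$ has to be congruent modulo $\cO$ to an element which depends linearly on the finitely many rational parameters found so far. This is a problem of the same kind for $k-1$.
\end{proof}

Let a chain $(z_i)$ be given by the functions $f_i$, and let $\tau_0,\tau_1,\ldots\in\widehat\Z$. We define germs $x_i=x_i(\rho,\tau)$, and call some indices \emph{free}. The index $0$ is free and $x_0=t$. For $i>0$, let $F=f_i(x_0,\dots,x_{i-1})$.
\begin{itemize}
\item If $F\notin\Q[x_0,\dots,x_{i-1}]+\cO$, then $i$ is free and $x_i=F-\rho_i$.
\item Otherwise $F=P(x)+o$, where $o\in\cO$ and $P$ is a rational polynomial in the variables with free indices. By changing its constant term, arrange that $P(\tau)\in\widehat\Z$. Put $x_i=P(x)+\fl o$.
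\end{itemize}
By Lemma~\ref{lem:algebra}, applied to the free indices, $P$ is unique up to adding an integer, so $x_i$ is well defined. The lemma also shows that the sign of a semialgebraic function of the $x_i$ can be computed from finitely many digits of $\rho$ and finitely many residues of $\tau$.

Fix a computable infinite chain in which every semialgebraic function of finitely many of the variables occurs as some $f_i$. Then $M_a=\{z_i(a)\mid i\in\N\}$, and we put
$$M_{\rho,\tau}=\{x_i(\rho,\tau)\mid i\in\N\}.$$
This is the ring of all $P(x)$, where $P$ is a rational polynomial in the free variables and $P(\tau)\in\widehat\Z$. Its intersection with $\Q[t]$ is the ring $R_{\tau_0}$ of \cite{GS}. It is integrally closed, because polynomial rings over $\Q$ and the rings of $p$-adic integers are. Our aim is to show that each $M_{\rho,\tau}$ is isomorphic to some $M_a$.

\section{Distribution of the terms}

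\subsection{Progressions with a prescribed direction}

We first cover an irrational orbit evenly by progressions along which it moves slowly, in a direction of our choice. The reduction of the filtration in the proof follows \cite{GT2}.

\begin{lem}\label{lem:cover}
Let $H$ be a standard unipotent matrix group over $\Q$, let $\Gamma=H(\Z)$, and let $X\in\fh$ be standard. Let $h$ be a polynomial sequence in $H$, in one variable and of degree at most $D$, which is irrational at scale $L$. Then there is $D'$, depending only on $H$ and $D$, with the following property. For all sufficiently small standard $\lambda>0$ and $R=\fl{N^\lambda}$, there is an internal random pair $(j,q)$ of integers with $0\leq q\leq L/R^2$ such that:
\begin{enumerate}
\item For each integer $u$ with $0\leq u\leq\sqrt R$, the point $j+qu$ lies in $[L]$, and its distribution is within $R^{-1/3}$ of the uniform one in total variation.
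\item For each value of $(j,q)$, there is a polynomial sequence $b$ of degree at most $D'$ such that $b(0)=1$, all coefficients of $\log b(v)-vX$ have norm at most $R^{-1/5}$, and
$$h(j+qu)\Gamma=b(u/R)\,h(j)\Gamma\qquad\text{for all }u\in\sZ.$$
\end{enumerate}
\end{lem}

\begin{proof}
We consider filtrations $\fh=\fh_0=\fh_1\supseteq\fh_2\supseteq\cdots$ by admissible subspaces with $[\fh_c,\fh_d]\subseteq\fh_{c+d}$. A sequence $\exp(\sum X_dt^d)$ is \emph{adapted} if $X_d\in\fh_d$ for all $d$. The adapted sequences form a group. Initially, let $\fh_d$ (for $d\geq1$) be the $\lceil d/D\rceil$-th term of the lower central series. Then $h$ is adapted, and $\fh_d=0$ for $d$ greater than some $D'$.

\emph{Step 1: reducing the filtration.} We maintain a factorization $h=\eps h'\gamma$, beginning with $h'=h$. Here $h'=\exp(\sum X_dt^d)$ is adapted, $\log\eps(Lt)$ has small coefficients, and the coefficients of $\log\gamma$ are rational with a small common denominator.

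For $e\geq1$, an \emph{$e$-character} is a small integer linear form which is nonzero on $\fh_e$ and vanishes on $\fh_{e+1}$ and on all $[\fh_c,\fh_{e-c}]$. Suppose that an $e$-character satisfies $\eta(X_e)=k+\delta$, with $k\in\sZ$ and $L^e\delta$ small. Then $e>1$, since otherwise a small multiple of $\eta$ would contradict the irrationality of $h$. Choose a rational $Y\in\fh_e$ of small height with $\eta(Y)=1$. Replace $h'$ by
$$\exp(-\delta t^eY)\,h'\exp(-kt^eY),$$
adjust $\eps$ and $\gamma$ accordingly, and replace $\fh_e$ by $\fh_e\cap\ker\eta$. This preserves all our conditions and lowers $\sum\dim\fh_d$. So, after finitely many steps,
\begin{equation}\label{eq:irr}
L^e\|\eta(X_e)\|\text{ is not small, for every $e\geq 1$ and every $e$-character }\eta.
\end{equation}

Let $Q$ be the square of a small common denominator of the entries of $\gamma$ and $\gamma^{-1}$. Let $M$ be an infinite small number bounding $Q$, the heights of the $\fh_d$, and the coefficients of $\log\eps(Lt)$. Fix a small $R_0$ exceeding all standard powers of $M$. The conclusion of the lemma is an internal property of $R$. By overspill, it is enough to prove it for all \emph{small} integers $R\geq R_0$.

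Put $T=\fl{L/(QR^2)}$. Apart from a proportion $O(1/R)$, the set $[L]$ is a disjoint union of blocks $\{j_1+Qt\mid t\in[TR]\}$. We choose a block uniformly at random and work inside it. There
$$h(j_1+Qt)=\eps(j_1+Qt)\,k(t)\,\gamma'(t),\qquad k(t)=h'(j_1+Qt)\gamma(j_1),$$
where $\gamma'(t)=\gamma(j_1)^{-1}\gamma(j_1+Qt)$ has entries in $\sZ[t]$. The sequence $k$ and its translates are adapted, and their $e$-th coefficients are congruent to $Q^eX_e$ modulo $\fh_{e+1}$. Hence they satisfy \eqref{eq:irr}.

\emph{Step 2: pairs of progressions.} Let $P$ be the group of adapted sequences in a variable $u$, and let $P_+$ be the subgroup given by $p(0)=1$. The sequences with entries in $\sZ[u]$ form lattices $\Gamma_P=\Gamma\ltimes\Gamma_+$ and $\Gamma_+$ in them. Put $P^{(2)}=\{(p,p')\in P^2\mid p(0)=p'(0)\}$. This is an admissible subgroup of the standard group obtained in the same way from the initial filtration. We claim that, for every $t_1$, the sequence
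\begin{equation}\label{eq:pair}
(t,q,q')\mapsto\bigl(k(t_1+t+qu),\,k(t_1+t+q'u)\bigr)
\end{equation}
in $P^{(2)}$ is irrational at scale $T$.

A linear form on the Lie algebra of $P^{(2)}$ consists of a form $\eta_0$ on $\fh_0$ and of forms $\eta_d,\eta'_d$ on $\fh_d$, $d\geq1$. If it kills commutators, then $\eta_d$ and $\eta'_d$ kill all $[\fh_c,\fh_{d-c}]$. By symmetry, assume that some $\eta_d$ is nonzero, and take the largest $e\geq\max(d,1)$ with $\eta_d(\fh_e)\neq0$. Then $\eta_d$ gives an $e$-character. If $\log k(t_1+t)=\sum X'_it^i$, the value of our form on \eqref{eq:pair} has the coefficient $\binom ed\eta_d(X'_e)$ at $t^{e-d}q^d$. As $L/T$ is small, \eqref{eq:irr} shows that this polynomial is not major. The claim follows.

\emph{Step 3: choosing the pair.} Put $\eps_1=\eps(j_1)$. For $p\in P_+$, let
$$\varphi(p)=\max\bigl(0,\,1-R^{1/4}\bigl|\log(\eps_1p(Rv)\eps_1^{-1})-vX\bigr|\bigr),$$
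where $|\cdot|$ is the Euclidean norm of the coefficients of a polynomial in $v$. Put
$$\Phi(p)=\sum_{\sigma\in\Gamma_+}\varphi\bigl(p\,\sigma\,p(0)^{-1}\bigr)\qquad(p\in P).$$
This is a function on $P/\Gamma_P$. The support of $\varphi$ is infinitely close to $1$, so at most one summand is nonzero, and $\|\Phi\|_{\mathrm{Lip}}\leq R^{O(1)}$. Conjugation by $H$ preserves $P_+$ and its Haar measure. Therefore $\Phi$ has the same mean $\mu$ on all fibres of $P/\Gamma_P\to H/\Gamma$, namely the integral of $\varphi$ divided by the covolume of $\Gamma_+$. Since $X\in\fh=\fh_1$, we have $\mu\geq R^{-O(1)}$.

Let $w(t,q)$ be the value of $\Phi$ at the sequence $u\mapsto k(t+qu)$. Apply Theorem~\ref{thm:GT} to \eqref{eq:pair} and to the functions $\Phi(p)$ and $\Phi(p)\Phi(p')$, whose means are $\mu$ and $\mu^2$. It shows that
\begin{equation}\label{eq:variance}
\E_{t\in[TR]}\bigl|\E_{q\in[T]}w(t,q)-\mu\bigr|^2\quad\text{is negligible}.
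\end{equation}
The same holds for $w(t-u_0q,q)$, for each integer $0\leq u_0\leq\sqrt R$. Indeed, the function $p\mapsto\Phi(p(\cdot-u_0))$ has the same form as $\Phi$, with $\varphi\bigl(p(\cdot-u_0)p(-u_0)^{-1}\bigr)$ in place of $\varphi(p)$. Its Lipschitz norm is $R^{O(1)}$, and its mean is $\mu$ because translation is an automorphism of $P$ preserving $\Gamma_P$.

Choose $(t,q)\in[TR]\times[T]$ with probability proportional to $w(t,q)$, omitting those $t$ which are within $T\sqrt R$ of the right end. By \eqref{eq:variance} and its translates, each $t+u_0q$ is uniform on $[TR]$ up to an error $O(R^{-1/2})$. So the pair $(j,Qq)$, with $j=j_1+Qt$, satisfies (1). As $w(t,q)>0$, there is $\beta\in P_+$ with $\varphi(\beta)>0$ and $k(t+qu)\Gamma=\beta(u)k(t)\Gamma$. Then (2) holds with
$$b(v)=\eps(j+QqRv)\,\beta(Rv)\,\eps(j)^{-1},$$
because the coefficients of $\eps(j+QqRv)-\eps_1$ are at most $M^{O(1)}/R$.
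\end{proof}

\subsection{Normal forms}

A \emph{list over level $l$} is a tuple of terms $y=(y_1,\dots,y_m)$ with $y_i=\fl{P_i(y_1,\dots,y_{i-1})}$, where the polynomials $P_i$ have coefficients in $\cK_l$. Up to equality of functions, every finite subset of $\cZ_{l+1}$ is contained in such a list. Put
$$g(Y)=\bigl(Y_i-P_i(Y_1,\dots,Y_{i-1})\bigr)_{i\leq m}.$$
Then $y$ is the unique integer vector with $g(y)\in(-1,0]^m$.

Give the variables rapidly increasing weights, so that the weighted degree of $P_i$ is at most the weight of $Y_i$. The triangular maps with this degree restriction form a unipotent algebraic group $G$ over $\Q$. We view it as a matrix group through its action on polynomials of bounded weighted degree. Its integer points are the maps with integer coefficients.

At a point $a$, we have $g\in G(K_l)$. A \emph{normal form} of $g$ at $a$ is a factorization
$$g=\eps h\gamma,\qquad \eps\in G(K_l\cap\cO),\quad h\in H(K_l),\quad\gamma\in G(A_l),$$
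where $H$ is an algebraic $\Q$-subgroup of the least possible dimension. We represent $\eps$ and $\log h$ by terms from $\cK_l$, and $\gamma$ by terms from $\cZ_l$. There are countably many such data, and the set of points where given data are a normal form belongs to $\cB_l$. We identify $\fh$ with $\R^d$ by a rational basis $Y_1,\dots,Y_d$ which is adapted to the lower central series and is scaled so that $\exp(tY_i)\in G(\Z[t])$. We write $\Gamma=H(\Z)$.

\begin{lem}\label{lem:normal}
Let $g=\eps h\gamma$ be a normal form at $a$.
\begin{enumerate}
\item At $a$, the coordinates of $\log h$ in $\fh/[\fh,\fh]$ are linearly independent over $\Q$ modulo $A_l+\cO$.
\item There is a tuple $r$ of terms with values in $[0,1)$, each a polynomial in members of $\cZ_{l+1}$ over $\cK_l$, such that $\exp r\in h\Gamma$ at every point.
\item Consider any point where $g=\eps h\gamma$ holds with $\eps$ finite, and any finite $h_0\in h\Gamma$. Then $y=g^{-1}\eps h_0(z)$, where $z$ is the unique standard integer vector with $\eps h_0(z)\in(-1,0]^m$.
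\end{enumerate}
\end{lem}

\begin{proof}
(1) Suppose that $\chi(\log h)\in A_l+\cO$ for a nonzero rational form $\chi$ on $\fh/[\fh,\fh]$. Choose a rational $Y\in\fh$ with $\chi(Y)\neq0$ and $\exp(tY)\in G(\Z[t])$. Write $\chi(\log h)/\chi(Y)=\alpha+o$ with $\alpha\in A_l$ and $o\in\cO$. Then $\exp(-oY)h\exp(-\alpha Y)$ lies in $\exp(\ker\chi)$, contrary to the minimality of $H$.

(2) For $i=1,\dots,d$ in turn, multiply the current element on the right by $\exp(-k_iY_i)$, where $k_i$ is the integer part of the $i$-th coordinate of its logarithm. This does not change the earlier coordinates.

(3) The vector $g^{-1}\eps h_0(z)=\gamma^{-1}h^{-1}h_0(z)$ is integral, and $g$ maps it into $(-1,0]^m$. The vector $z$ is standard because $\eps h_0$ and its inverse are finite.
\end{proof}

\subsection{Climbing the levels}

The following proposition is the key step. Its second part says that, along suitable progressions, terms of level $l$ look like polynomials, and that these are major only for the obvious reason.

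\begin{prop}\label{prop:levels}
For every $l\geq0$, the following statements hold.
\begin{enumerate}
\item[(G$_l$)] For almost all $a$, each finite subset of $K_l$ is algebraic over $\Q(a,\kappa)$ for some generic tuple $\kappa$ in $K_l$.
\item[(P$_l$)] Let $\cT\subseteq\cK_l$ be finite, and let $C\geq1$ and $\delta>0$ be standard. Then there are a standard $D$, a non-small $L$, and an internal random progression $a_u=a_0+qu$, $u\in[L]$, such that each $a_u$ is uniform on $[N]$ up to an infinitesimal error in total variation. With probability at least $1-\delta$, there are polynomials $p_f$ of degree at most $D$, for $f\in\cT$, such that:
\begin{enumerate}
\item[(a)] For all $u\in[L]$, we have $|f(a_u)-p_f(u)|\leq N^{-C}$, and $f(a_u)-f(a_0)$ is a negligible multiple of $f(a_0)$.
\item[(b)] If $f_1,\dots,f_s\in\cT$ are, at $a_0$, linearly independent over $\Q$ modulo $A_l+\cO$, then $\sum\chi_ip_{f_i}$ is not major at scale $L$ for any small integer vector $\chi\neq0$.
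\end{enumerate}
\end{enumerate}
\end{prop}

Notice that (a) makes the signs of the terms in $\cT$ constant along the progression. Also, (b) does not depend on the choice of polynomials satisfying (a), so these can be chosen internally.

\begin{proof}
\emph{Level $0$.} The statement (G$_0$) holds with $\kappa$ empty. Choose a standard $q$ such that the terms in $\cT$ are semialgebraic functions of $n$ on each residue class modulo $q$. Let $m$ be a common denominator of the exponents in their expansions, and let $k$ be a positive integer exceeding these exponents. Take $a_0$ uniform, put $L=\fl{N^{1-1/(2mk)}}$, and let $p_f$ be a Taylor polynomial of sufficiently high degree. Then (a) holds almost surely.

For (b), write $\sum\chi_if_i=\sum\omega_cn^c$. By Lemma~\ref{lem:generic}, each nonzero $\omega_c$ is small and not negligible. Suppose first that $\omega_c\neq0$ for a positive nonintegral $c$, and take the largest such $c$. The coefficient of $u^k$ then has absolute value $N^{c-k+o(1)}$. It is infinitesimal, and its product with $L^k$ is not small. If there is no such $c$, then the independence of the $f_i$ and linear disjointness give a largest positive integer $c$ with $\omega_c\notin\F$. Let $Q$ be a small common denominator of the higher coefficients. Then $Q$ times the coefficient of $u^c$ is congruent to $Qq^c\omega_c$ modulo $1$, up to a negligible error. By Lemma~\ref{lem:generic}, $\|Qq^c\omega_c\|$ is not negligible. In both cases, (b) follows.

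\emph{Setting up the inductive step.} Assume (G$_l$) and (P$_l$). Let $\cT\subseteq\cK_{l+1}$, $C$ and $\delta$ be given, and choose a list $y$ over level $l$ such that the terms in $\cT$ are semialgebraic functions of $y$. We allow exceptional probabilities $O(\delta)$.

For almost all $a$, we can choose the following data: a normal form of $g$, terms $\kappa$ from $\cK_l$ with a generic value, and semialgebraic functions expressing the coefficients of $g$ and $\eps$ through $a$ and $\kappa$. There are countably many possibilities. So some internal function of $a$, with a standard finite range, selects valid data outside a set of measure $\delta$. By (G$_l$), we may also assume that the entries of $h$ are bounded by a fixed standard power of $N$.

Apply (P$_l$), with a large exponent $C'$, to the following terms: $n$ and, for each of the finitely many data, $\kappa$, the coordinates of $\log h$ and $\eps$, and the differences of the two sides of the identities just mentioned. Consider a progression $(a_j)_{j\in[L]}$ for which (a) and (b) hold and the data selected at $a_0$ are valid. Along it, the identities persist, $\eps$ stays finite, and $a_j/a_0$ and $\kappa(a_j)$ change negligibly. The polynomials approximating $\log h$ give a polynomial sequence $\tilde h$ in $H$ with
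\begin{equation}\label{eq:approx}
h(a_j)\tilde h(j)^{-1}=1+O(N^{-C''}),
\end{equation}
where $C''$ is as large as we wish. By (b) and Lemma~\ref{lem:normal}(1), $\tilde h$ is irrational at scale $L$.

\emph{Proof of {\rm(G$_{l+1}$)}.} Let $r$ be as in Lemma~\ref{lem:normal}(2). We show that $(\kappa,r)$ is generic at $a_j$ for almost all $j\in[L]$. By Theorem~\ref{thm:GT}, $\st(\tilde h(j)\Gamma)$ is Haar distributed. Since $\st\kappa$ is constant, the condition on standard parts holds almost surely.

Let $P$ be a nonzero polynomial with small integer coefficients. The coefficients of $P(\kappa(a_0),\cdot\,,\xi)$ are small, and one of them is not negligible. Let $\theta>0$ be standard and sufficiently small, depending only on the progression. By the Remez inequality, the set where this polynomial is $O(N^{-\theta})$ has negligible volume in $[-1,2]^d$. Its image in $H/\Gamma$ has a majorant with negligible mean and Lipschitz norm $N^{\theta+o(1)}$. So, by Theorem~\ref{thm:GT}, the inequality
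$$|P(\kappa(a_j),r(a_j),\xi)|\leq N^{-\theta}$$
holds for a negligible proportion of $j$. We can sum this over all $P$ of given degree, in given variables, and of height at most $N^\eta$ with $\eta$ infinitesimal. By overspill, the exceptional proportion is below any given standard bound already for some standard $\eta>0$. Taking a countable union over $\theta$, the degrees and the variables, we obtain genericity.

By Lemma~\ref{lem:normal}(3), $y(a_j)$ is algebraic over $\Q(a_j,\kappa,r)$. As $a_j$ is uniform and $\delta$ is arbitrary, (G$_{l+1}$) follows. In particular, outside a set of measure $\delta$, the terms in $\cT$ are bounded by a fixed standard power of $N$. From now on, we assume that $C'$ was chosen large with respect to this power too.

\emph{Proof of {\rm(P$_{l+1}$)(a)}.} Apply Lemma~\ref{lem:cover} to $\tilde h$ and $X=\sum\xi_iY_i$, with $R=\fl{N^\lambda}$. The new progression is
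$$a'_u=a_{j+qu},\qquad u\in[L'],\quad L'=\fl{\sqrt R}.$$
On the old progressions for which the conclusion of the lemma fails, take $j$ uniform and $q=0$. Then each $a'_u$ is uniform up to an infinitesimal error.

We shall need $\lambda$ to lie below several positive standard thresholds. These depend on the old progression and on $j$, but not on $q$ or $\lambda$. The Loeb distribution of the old progression together with $j$ does not depend on $\lambda$ either. So, by countable additivity, one standard $\lambda$ meets all the thresholds outside a set of probability $\delta$.

Fix $j$ such that $(\kappa,r)$ is generic at $a=a'_0$. From now on, $\kappa$ and $r$ without an argument denote the values at $a$. Put $h_0=\exp r$ and
$$\hat a(v)=a_{j+qRv},\qquad\hat\kappa(v)=p_\kappa(j+qRv),\qquad\hat r(v)=\log(b(v)h_0),$$
where $a_j$ is extended linearly to real $j$. These are polynomials in $v$ whose degrees are bounded independently of $\lambda$. The coefficients of $\hat r$ are finite. The nonconstant coefficients of $\hat a/a$ and $\hat\kappa$ are $O(N^{-\theta_1})$ for some standard $\theta_1>0$ independent of $\lambda$; this follows from (a) for the old progression and from $qR\leq L$.

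By \eqref{eq:approx} and Lemma~\ref{lem:cover}(2), the coset $h(a'_u)\Gamma$ has a representative $\exp r_u$ with $r_0=r$ and $r_u=\hat r(u/R)+O(N^{-C''})$. The tuples $(\kappa(a'_u),r_u)$ have the same algebraically independent standard parts. Hence the tuples $(a'_u,\kappa(a'_u),r_u)$ satisfy the same semialgebraic conditions. By Lemma~\ref{lem:normal}(3), each $f\in\cT$ is given along the new progression by a single semialgebraic function of this tuple. Expand this function as in \eqref{eq:puiseux}, and put
$$\hat f(v)=\sum_cf_c\bigl(\hat\kappa(v),\hat r(v)\bigr)\,\hat a(v)^c .$$
Unless $f$ vanishes, $\hat f/a^{c_0}$ is analytic and bounded on a complex disc of standard radius, and its value at $0$ is not infinitesimal. We have $f(a'_u)=\hat f(u/R)+O(N^{c_0-C''})$ and $u/R\leq R^{-1/2}$. So (a) holds if $p_f(u)$ is a Taylor polynomial of $\hat f(u/R)$ of a sufficiently high degree, chosen after $\lambda$.

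\emph{Proof of {\rm(P$_{l+1}$)(b)}.} Let $f=(f_1,\dots,f_s)$ be independent modulo $A_{l+1}+\cO$ at $a$. Now $f_c$ denotes the vector of the coefficients at the exponent $c$. For each of the finitely many positive exponents, put
$$V_c=\{\chi\in\Q^s\mid\chi\cdot f_c\text{ is a polynomial in the variables $r$ near }\st(\kappa,r)\}.$$
If $\chi$ lies in all the $V_c$, then $\chi\cdot f(a)\in K_l[r]+\cO$, and so $\chi=0$ by \eqref{eq:closed}. Thus $\bigcap V_c=0$.

Let $\beta_{c,k}$ be the coefficient of $v^k$ in $f_c\bigl(\kappa,\log(\exp(vX)h_0)\bigr)$. Its entries lie in the real closure of $\Q(\kappa,r,\xi)$. Algebraic functions satisfy linear differential equations with polynomial coefficients \cite{St}. Hence the entries of $\st\beta_{c,k}$ satisfy a common linear recurrence with coefficients polynomial in $k$. Let $J\geq1$ bound the orders of these recurrences, and let their leading coefficients be nonzero for $k\geq k_1$. We claim that, for standard $k_0\geq k_1$ and $\chi\in\Q^s$,
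\begin{equation}\label{eq:window}
\chi\cdot\beta_{c,k}=0\ \text{ for }k_0\leq k<k_0+J\quad\Longrightarrow\quad\chi\in V_c .
\end{equation}
Indeed, the recurrence gives $\chi\cdot\st\beta_{c,k}=0$ for all $k\geq k_0$. This number is the value at $X$ of the homogeneous part of degree $k$ of the function
$$Y\mapsto\chi\cdot f_c\bigl(\st\kappa,\log(\exp(Y)\st h_0)\bigr).$$
The coordinates of $X$ are algebraically independent over $\Q(\st\kappa,\st r)$, so all these homogeneous parts vanish. Thus $\chi\cdot f_c(\st\kappa,\cdot\,)$ is a polynomial. The derivatives of $\chi\cdot f_c$ of high order in the variables $r$ vanish at $\st(\kappa,r)$, and therefore near it. This proves \eqref{eq:window}.

Let $\chi\neq0$ be a small integer vector, and let $c>0$ be the largest exponent such that $\chi$ is not in the $\F$-span of $V_c$. Put $k_0=\lceil c/\lambda\rceil+1$. By \eqref{eq:window} and Lemma~\ref{lem:generic}, if $\lambda$ is small enough, there is $k$ with $k_0\leq k<k_0+J$ such that $\chi\cdot\beta_{c,k}$ is not negligible. We estimate the coefficient of $v^k$ in $\chi\cdot\hat f$.
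\begin{itemize}
\item The exponent $c$ contributes $a^c(\chi\cdot\beta_{c,k}+\nu)$ with $\nu$ negligible. This is because $\hat a/a$, $\hat\kappa$ and $b(v)$ differ negligibly from $1$, $\kappa$ and $\exp(vX)$.
\item The lower exponents together contribute a negligible multiple of $a^c$.
\item An exponent $c'>c$ contributes a combination, with small coefficients, of finitely many functions $\hat a^{c'}\psi(\hat\kappa)\hat r^{\,i}$, where $\psi$ is standard and analytic and $\hat r^{\,i}$ is a monomial. Their coefficients at $v^k$ are $O(N^{c'-\theta_1(k-D_1)/D_1})$, with $D_1$ independent of $\lambda$. This is $O(1)$ if $\lambda$ is small enough.
\end{itemize}
So the coefficient of $u^k$ in $\sum\chi_ip_{f_i}$ has absolute value $N^{c+o(1)}R^{-k}$, which lies between $R^{-J-2}$ and $R^{-1/2}$. This value is therefore also its distance from $\sZ$. If $\lambda$ is so small that $k>2J+4$, its product with $L'^{\,k}$ is not small. Hence the polynomial is not major at scale $L'$.
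\end{proof}

\begin{cor}\label{cor:haar}
On the event that given data $g=\eps h\gamma$ are a normal form over level $l$, the point $\st(h\Gamma')$ is Haar distributed in $H/\Gamma'$ conditionally on $\cB_l$, for every standard subgroup $\Gamma'$ of finite index in $\Gamma$.
\end{cor}

\begin{proof}
Let $S\in\cB_l$ be contained in this event, and let $\Phi$ be a standard Lipschitz function on $H/\Gamma'$ with mean zero. Up to measure $\delta$, the set $S$ is defined by the signs of finitely many terms of $\cK_l$. Apply (P$_l$) to these terms and to $\log h$. Outside probability $O(\delta)$, the signs are constant along the progression, and if $a_0\in S$, then \eqref{eq:approx} holds with $\tilde h$ irrational. By Theorem~\ref{thm:GT}, $\int_S\Phi(\st(h\Gamma'))=O(\delta)$.
\end{proof}

\subsection{Free terms}

Next, we get rid of the levels. Let $Z$ be a set of integer-valued terms containing $n$. Let $B_Z$ be the $\Q$-algebra generated by their values at $a$, and $K_Z$ its real closure. Notice that $B_Z\cap\cO=\Q$. Let $\cA_Z$ be the $\sigma$-algebra generated by the signs of polynomials in the members of $Z$ and by their residues modulo standard integers. We identify events which differ by a null set. A term $f$ is \emph{over $Z$} if it is a semialgebraic function of members of $Z$. It is \emph{free over $Z$} at $a$ if $f(a)\notin B_Z+\cO$; this is an event in $\cA_Z$.

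Write $e(f)=\st\exp(2\pi if(a))$. For $f$ over $Z$, we consider the statement
\begin{quote}
W$(Z,f)$: for all nonzero $\omega\in\Q$, we have $\E\bigl(e(\omega f)\mid\cA_Z\bigr)=0$ on the event that $f$ is free over $Z$.
\end{quote}
Equivalently, on this event, $\st\{f\}$ and the image of $\fl f$ in $\widehat\Z$ are conditionally independent and uniform. Put $Z'=Z\cup\{\fl f\}$. Where $f$ is not free, $e(f)$ is $\cA_Z$-measurable, and passing to $Z'$ changes neither $B_Z$ nor $\cA_Z$.

\begin{lem}\label{lem:exchange}
Assume {\rm W}$(Z,f)$. Almost surely on the event that $f$ is free over $Z$:
\begin{enumerate}
\item $\cA_{Z'}$ is generated by $\cA_Z$ and the functions $e(\omega f)$, $\omega\in\Q$.
\item A term $f'$ over $Z$ is not free over $Z'$ if and only if $f'\in\Q f+B_Z+\cO$.
\end{enumerate}
\end{lem}

\begin{proof}
Almost surely, $\st\{f\}$ is transcendental over the countable field $\st(K_Z\cap\cO)$. So a polynomial in $\{f\}$ over $K_Z$ has the order of magnitude of its largest coefficient, and its sign is determined by $K_Z$ and $\st\{f\}$. This gives (1).

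For (2), let $f'-P(\fl f)$ be finite, with $P\in B_Z[X]$. Expand in powers of $\{f\}$ as in \eqref{eq:taylor}; all the coefficients are finite. If $P$ is not constant, its leading coefficient is therefore rational. If $\deg P\geq2$, the next coefficient shows that $f$ is not free. So $\deg P\leq1$, and the constant coefficient gives the claim. The converse is clear.
\end{proof}

Enumerate $\cZ_0\setminus\{n\}$, then $\cZ_1\setminus\cZ_0$, and so on, each in order type $\omega$ and with subterms first. Let $\fl{u_\alpha}$ be the $\alpha$-th term, and let $Z_\alpha$ consist of $n$ and the preceding ones.

\begin{lem}\label{lem:sorted}
{\rm W}$(Z_\alpha,u_\alpha)$ holds for all $\alpha$.
\end{lem}

\begin{proof}
At level $0$, the term $u_\alpha$ is never free. So let $Z_\alpha=\cZ_l\cup\{y_1,\dots,y_{m-1}\}$ and $y_m=\fl{u_\alpha}$, where $y$ is a list over level $l$.

Split the event that $u_\alpha$ is free into countably many parts, specifying which $y_i$ belong to $\Q A_l[y_1,\dots,y_{i-1}]$ and by which polynomials they are given. Substituting these polynomials, we get a shorter list. The part in question can be described by signs and residues of $\cZ_l$ and of the shorter list without its last member, and on this part the two $\sigma$-algebras agree. So it is enough to consider the event that no $y_i$ belongs to $\Q A_l[y_1,\dots,y_{i-1}]$.

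At a point of this event, the group $H$ of a normal form acts transitively on $\R^m$. Otherwise, it is transitive on the first $i-1$ coordinates but not on the first $i$, for some $i$. The stabilizer of $0\in\R^{i-1}$ is connected and acts on the $i$-th coordinate by translations, hence trivially. So the orbits in $\R^i$ are the level sets of $Y_i-W(Y_1,\dots,Y_{i-1})$ for a rational polynomial $W$. This invariant has the same value at $\gamma(y)$ as at the finite vector $h\gamma(y)=\eps^{-1}g(y)$. The value is thus rational, and $y_i\in\Q A_l[y_1,\dots,y_{i-1}]$, a contradiction.

Now work on the event in $\cB_l$ that a given normal form with $H$ transitive is valid. Fix a standard $d\geq 1$ and $c\in\Z^m$. Conditionally on $\cB_l$, both $\st\eps$ and $\gamma$ modulo $d$ are fixed. The standard parts of the finite points of $h\gamma(c+d\,\sZ^m)$ then depend only on the coset of $h$ modulo a congruence subgroup of $\Gamma$. By Corollary~\ref{cor:haar}, their expected number in a Borel set is an $H$-invariant measure on $\R^m$, hence a multiple of the Lebesgue measure. There is exactly one of them in $[0,d)^m$, so the multiple is $d^{-m}$. Since $\st\eps$ preserves volume, $\st g(y)$ and the residues of $y$ are jointly uniform, conditionally on $\cB_l$. By Lemma~\ref{lem:exchange}(1), applied successively to $y_1,\dots,y_{m-1}$, the first $m-1$ coordinates of these data generate $\cA_{Z_\alpha}$ over $\cB_l$. The lemma follows.
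\end{proof}

\begin{prop}\label{prop:free}
If $Z$ is a finite chain, then {\rm W}$(Z,f)$ holds for each $f$ over $Z$.
\end{prop}

\begin{proof}
Write $Z^\alpha=Z\cup Z_\alpha$, and call $Z$ \emph{good} if W$(Z^\alpha,u_\alpha)$ holds for all $\alpha$. The chain $\{n\}$ is good by Lemma~\ref{lem:sorted}.

Let $Z$ be good. We claim that W$(Z^\alpha,f)$ holds for all $\alpha$ and all $f$ over $Z^\alpha$. The term $\fl f$ occurs in our enumeration, and a dependence involves only finitely many terms. So, where $f$ is free over $Z^\alpha$, there is a unique $\beta\geq\alpha$ such that $f$ is free over $Z^\beta$ but not over $Z^{\beta+1}$. By Lemma~\ref{lem:exchange}(2), this means that $u_\beta$ is free over $Z^\beta$ and $f-\omega'u_\beta$ is not, for a unique rational $\omega'\neq0$. For given $\beta$ and $\omega'$, this event belongs to $\cA_{Z^\beta}$. On it, $e(\omega f)$ is the product of $e(\omega\omega'u_\beta)$ and an $\cA_{Z^\beta}$-measurable function, so its conditional expectation vanishes. Summing over $\beta$ and $\omega'$ proves the claim.

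It remains to show that $Z\cup\{\fl f\}$ is good for each $f$ over $Z$. Where $f$ is not free over $Z^\alpha$, there is nothing to prove. Where it is free, Lemma~\ref{lem:exchange}(2) says that $u_\alpha$ is free over $Z^\alpha\cup\{\fl f\}$ just if all the terms $\omega u_\alpha+\omega'f$ with $\omega\neq0$ are free over $Z^\alpha$. On this event, the claim gives $\E\bigl(e(\omega u_\alpha)e(\omega'f)\mid\cA_{Z^\alpha}\bigr)=0$, and we conclude by Lemma~\ref{lem:exchange}(1).
\end{proof}

\subsection{Densities and models}

We can now match the two descriptions from Section~2. Let the $\rho_i\in(0,1)$ and $\tau_i\in\widehat\Z$ be independent and uniformly distributed.

\begin{thm}\label{thm:density}
Let $z_0,\dots,z_k$ be a chain and $\phi$ a semialgebraic function. Then the set $\{n\in\N\mid\phi(z_0(n),\dots,z_k(n))>0\}$ has natural density
$$\mathrm{Prob}\bigl(\phi(x_0(\rho,\tau),\dots,x_k(\rho,\tau))>0\bigr).$$
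In particular, for every term $f$, the set $\{n\mid f(n)>0\}$ has a natural density. There is an algorithm which computes it from $f$ to any given precision.
\end{thm}

\begin{proof}
Let $\tau_0(a)$ be the image of $a$ in $\widehat\Z$. If $f_i(z_0,\dots,z_{i-1})$ is free over $\{z_0,\dots,z_{i-1}\}$ at $a$, let $\rho_i(a)$ be the standard part of its fractional part, and let $\tau_i(a)$ be the image of $z_i(a)$ in $\widehat\Z$. Otherwise, draw $\rho_i(a)$ and $\tau_i(a)$ independently at random. By Proposition~\ref{prop:free}, all these parameters are independent and uniform. In particular, the $\rho_i(a)$ are almost surely algebraically independent.

It follows by induction on $i$ that $z_j(a)\mapsto x_j(\rho(a),\tau(a))$, $j\leq i$, extends to an isomorphism of the generated ordered fields, and hence of their real closures. At a free step, we adjoin on both sides a finite element with the same standard part, transcendental over the previous standard parts. At the other steps, we use that $P(z(a))\in\sZ$ just if $P(\tau(a))\in\widehat\Z$.

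Thus the proportion of $a\in[N]$ with $\phi(z(a))>0$ is infinitely close to the stated probability. As $N$ was an arbitrary infinite integer, the density exists.

Finally, the sign of $\phi(x(\rho,\tau))$ is computed by an algorithm which almost surely halts, after reading finitely many digits of $\rho$ and residues of $\tau$. So the probabilities of the three possible answers can be approximated from below. Since their sum is $1$, they are computable.
\end{proof}

The counterpart of Weyl's theorem now takes a purely ring-theoretic form.

\begin{thm}\label{thm:weyl}
For a chain given by $f_1,\dots,f_k$, the following conditions are equivalent:
\begin{enumerate}
\item The sequence $\bigl(\{f_i(z_0(n),\dots,z_{i-1}(n))\}\bigr)_{i\leq k}$ is uniformly distributed in $[0,1)^k$.
\item For all algebraically independent $\rho_1,\dots,\rho_k\in(0,1)$, the germs $x_0=t$, $x_i=f_i(x_0,\dots,x_{i-1})-\rho_i$ generate a discretely ordered ring.
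\end{enumerate}
\end{thm}

\begin{proof}
If all indices are free for a given $\rho$, the ring is discretely ordered by Lemma~\ref{lem:algebra}(1). Otherwise, let $i$ be the first index which is not free. Then there is an integer polynomial $dX_i-P(X_0,\dots,X_{i-1})$, $d>0$, whose value at the germs from (2) tends to $\psi(\rho_1,\dots,\rho_{i-1})-d\rho_i$ with $\psi$ semialgebraic. This limit is not an integer, so the ring is not discretely ordered.

Hence (2) says that all indices are always free, and then (1) follows from the proof of Theorem~\ref{thm:density}. If (2) fails, the convergence above is uniform in a neighbourhood of $\rho$ by \eqref{eq:puiseux}. Our polynomial has integer values at $z(n)$, so the sequence in (1) eventually avoids a neighbourhood of $\rho$.
\end{proof}

\begin{rem}\hfill\par
\begin{enumerate}
\item For example, let $s_1(n)=\{n\sqrt2\}$ and $s_{i+1}(n)=\{n\sqrt{s_i(n)}\}$. Then $(s_1,\dots,s_k)$ is uniformly distributed for every $k$, since $t\sqrt{\rho_i}$ is not a polynomial in $\rho_i$ modulo bounded germs.
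\item One cannot decide whether the density in Theorem~\ref{thm:density} is zero. Indeed, for distinct primes $p_i$, the terms $\fl{1/\{n\sqrt{p_i}\}}$ take each tuple of positive integer values with positive density. So this would solve Hilbert's tenth problem.
\end{enumerate}
\end{rem}

It remains to return to the question from the introduction.

\begin{thm}\label{thm:model}
For every algebraically independent sequence $\rho$ in $(0,1)$ and every sequence $\tau$ in $\widehat\Z$, there is an infinite $a\in{}^*\N$ with $M_{\rho,\tau}\cong M_a$ as ordered rings. In particular, there is a computable nonstandard normal model of open induction which is Diophantine correct.
\end{thm}

\begin{proof}
Consider finitely many polynomial equations and inequalities satisfied by the germs $x_i(\rho,\tau)$. Their verification reads only finitely many digits of $\rho$ and residues of $\tau$, so they hold with positive probability. By Theorem~\ref{thm:density}, the integers $z_i(n)$ satisfy them for a set of $n$ of positive density. By saturation, there is $a\in{}^*\N$ such that the $z_i(a)$ satisfy all these conditions at once. Then $a$ is infinite, and $x_i\mapsto z_i(a)$ is the required isomorphism.

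Now take $\tau=0$ and $\rho_i=\{\exp\sqrt{p_i}\}$, where $p_i$ is the $i$-th prime. These reals are uniformly computable, and they are algebraically independent by the Lindemann--Weierstrass theorem. By Lemma~\ref{lem:algebra}, equations and inequalities between the $x_i$ are decidable, so the ordered ring $M_{\rho,\tau}$ is computable. We saw in Section~2 that $M_{\rho,\tau}$ is integrally closed, and that the nonnegative part of $M_a$ is a Diophantine correct model of open induction.
\end{proof}

The rings $R_\tau$ have greatest common divisors, which our construction does not provide. Adding them would require control of modular inverses, and this leads to the following problem.

\subsection*{Open question}

Is there a computable nonstandard Diophantine correct model of open induction whose ring is B\'ezout, or even quasi-Euclidean?

\end{document}
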